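# A short proof of Type I blow-up for 3D Euler flows in $C^\infty(\mathbb R^3\setminus\{0\})\cap C^{1,\alpha}\cap L^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the blow-up theorem of Córdoba, Martínez-Zoroa and Zheng for the incompressible Euler equations, including the two-sided rate $\|\omega(t)\|_\infty\asymp 1/|t|$. Like them, we solve backward from a sum of vortex rings. Our ring is a truncated function of $r^2z$, so the strain of the larger rings slides it along itself. This replaces their infinite ODE system by a counting argument, and the nonlinear bootstrap then needs only particle positions and sup norms of the vorticity.

## 1. Introduction

We consider the Euler equations on $\mathbb R^3$:
$$\partial_tu+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0 .$$

**Theorem** (Córdoba, Martínez-Zoroa and Zheng [CMZ, Theorem 2]). *There are $\alpha\in(0,1)$, $C>1$ and a solution $u\in C([-1,0];L^2\cap L^\infty)$, classical for $t<0$, such that:*

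*(a) $u\in C([-1,0);C^{1,\alpha}(\mathbb R^3))$, and $u(t)\in C^\infty(\mathbb R^3\setminus\{0\})$ for every $t\in[-1,0]$;*

*(b) $\dfrac1{C|t|}\le\|\operatorname{curl}u(t)\|_\infty\le\dfrac C{|t|}$ for $-1\le t<0$;*

*(c) $\operatorname{curl}u(0)$ is unbounded near the origin, so $u(0)$ is not $C^1$.*

*The solution is axisymmetric without swirl, and its vertical component is odd in $z$. Its energy is constant, and its vorticity is supported in a fixed ball.*

### Previous results

Elgindi [E] first proved blow-up in $C^{1,\alpha}(\mathbb R^3)$, for small $\alpha$. Elgindi, Ghoul and Masmoudi [EGM] obtained finite energy by a stability analysis. Smoothness away from a single point was first achieved in [CMZ]. Chen [C1] then obtained it from the stability theory of [E, EGM].

The sharp swirl-free range $\alpha<1/3$ was reached in 2026.

- Shkoller [Sh] and Chen [C2] treat every $\alpha<1/3$, with data that are not smooth on the axis.
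- Shao, Wei, Zhang and Zhang [SWZZ, Theorem 1.3] obtain, for every $\alpha<1/3$, finite-energy data smooth off the origin together with the rate (b). They construct a self-similar profile by a fixed-point argument and prove its finite-codimensional stability.
- Bang and Cheskidov [BC2] give a short forward construction of one datum that is smooth off the origin and lies in every $C^{1,\alpha}$, $\alpha<1/3$. They combine angular-flux, energy and height-dissipation estimates along a superexponential sequence of scales. Their theorem gives no blow-up rate.

Outside the swirl-free class, blow-up from smooth data is obtained by much longer arguments in the preprints [O, ABC, SWZ].

### What is new

The contribution of this paper is the proof. As in [CMZ], the exponent $\alpha$ is small, and we do not reach the sharp range. We do not discuss the one-dimensional model also treated in [CMZ].

We reverse time and show that a certain unbounded vorticity becomes Hölder continuous instantly. This vorticity is a sum of rings of size $\lambda^k$ and amplitude $\varepsilon A^k$, where $A=e^\varepsilon$. The larger rings push ring $k$ toward the axis and so reduce its amplitude. The main task is to show that the reduction factor decays faster than $1/(A^kt)$. The obstacle is that a deformed ring usually produces less strain on the smaller ones.

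We use a ring whose strain stays between two absolute constants throughout a prescribed large deformation (Lemma 1). This removes three parts of the proof in [CMZ].

| In [CMZ] (arXiv version) | Here |
|---|---|
| An infinite nonlinear ODE system, analysed in four lemmas on the iteration $I\mapsto A(1-e^{-I})$ | A count of the rings that have had time to act |
| A profile with a $z^{1/12}$ cusp, later smoothed differently at each scale | One smooth profile |
| A bootstrap coupling positions, the differential of the flow and Hölder norms of $\nabla u$ | A bootstrap on positions alone, with no singular integral estimates |

The proof also needs no profile equation, linearized operator, or energy or moment inequality. Its only external inputs are the textbook facts (A)–(C) in Section 2.

The backward construction, the amplitude ratio close to $1$, and the splitting into outer strain and errors come from [CMZ]. Kim and Jeong [KJ] add up the strain of outer rings over scale-dependent time intervals to prove ill-posedness. Bang and Cheskidov [BC1], also for ill-posedness, tune the position of a ring to lengthen its "productive window". Lemma 1 serves a related purpose.

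## 2. Preliminaries

Write $x=(x_1,x_2,z)$ and $r=(x_1^2+x_2^2)^{1/2}$. Call $q\in C_c^\infty(\mathbb R^3)$ *admissible* if it depends only on $(r,z)$ and is odd in $z$. Such a function generates
$$\omega=q\,(-x_2,x_1,0),\qquad u(x)=\frac1{4\pi}\int\frac{\omega(y)\times(x-y)}{|x-y|^3}\,dy. \tag{1}$$
Then $|\omega|=r|q|$, $\operatorname{curl}u=\omega$, $\operatorname{div}u=0$ and $u=u^re_r+u^ze_z$. The horizontal part of $u$ vanishes on the axis $r=0$, and $u^z$ is odd in $z$.

On the axis, (1) reads
$$u^z(0,0,h)=\frac1{4\pi}\int \frac{r^2q}{(r^2+(h-z)^2)^{3/2}}\,dx.$$
Suppose $q$ vanishes near the origin. Differentiating at $h=0$ and using axisymmetry and $\operatorname{div}u=0$, we get
$$\nabla u(0)=\sigma\operatorname{diag}(-1,-1,2),\qquad \sigma=\int Kq\,dx,\qquad K(x)=\frac3{8\pi}\frac{r^2z}{|x|^5}. \tag{2}$$

If $q$ is supported in the cylinder $\{r\le R\}$, integrating first in the vertical variable gives
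$$\|u\|_\infty\le\frac{\|\omega\|_\infty}4\,\sup_{x'\in\mathbb R^2}\int_{|y'|\le R}\frac{dy'}{|x'-y'|}=\frac\pi2R\,\|\omega\|_\infty . \tag{3}$$

We use three classical facts.

**(A) Smooth swirl-free flows are global** ([UY]; see also [MB, §4.3]). Every admissible $q(0)$ generates a global smooth finite-energy Euler solution of the form (1). The function $q(t)$ is admissible and satisfies $\partial_tq+u\cdot\nabla q=0$.

**(B) Potential theory** (see [MB, Chapter 4]). Suppose $\omega$ is supported in a ball of radius $\rho$. For $0<\delta\le\rho$,
$$\|\nabla u\|_\infty\le C\Big(1+\log\frac\rho\delta\Big)\|\omega\|_\infty+C\delta\|\nabla\omega\|_\infty , \tag{4}$$
with $C$ absolute. (Split the singular integral at distances $\delta$ and $\rho$.) For $m\ge0$ and $0<\alpha<1$,
$$\|u\|_{C^{m+1,\alpha}}+\|u\|_{L^2}\le C_{m,\alpha,\rho}\|\omega\|_{C^{m,\alpha}}. \tag{5}$$
The Leray projection $\mathbb P$ is bounded on $C^\alpha\cap L^2$.

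**(C) Linear transport.** Let $m\ge1$, and let $\partial_tf+b\cdot\nabla f=0$ on $\mathbb R^3\times[0,1]$. Then $\sup_t\|f(t)\|_{C^{m,1/2}}$ is bounded in terms of $m$, $\|f(0)\|_{C^{m,1/2}}$ and $\sup_t\|b(t)\|_{C^{m,1/2}}$.

## 3. A ring that keeps its strain

The linear field in (2) generates the maps
$$E_\mu=\operatorname{diag}(e^{-\mu},e^{-\mu},e^{2\mu}).$$
They preserve both volume and $r^2z$.

**Lemma 1.** *There is an admissible $Q$ with $zQ\ge0$, supported away from the axis and from the plane $z=0$, such that*
$$F(\mu):=\int K(E_\mu x)\,Q(x)\,dx$$
*satisfies $F\le1$ on $\mathbb R$ and $F\ge\frac12$ on $[0,16]$.*

*Proof.* Let $g\not\equiv0$ be smooth, odd, nonnegative on $(0,\infty)$ and supported in $\{1\le|s|\le2\}$. Put $G(x)=g(r^2z)$, so that $G\circ E_\mu=G$. On the support of $G$ we have $|x|\ge1$ and $0\le KG\le C|x|^{-5}$. We may therefore normalize $g$ so that $\int KG=1$.

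Choose $\rho$ with $\int_{|x|\le\rho}KG\ge\frac12$. Let $\chi\in C_c^\infty(\mathbb R^3)$ be radial, with $0\le\chi\le1$ and $\chi=1$ on $\{|x|\le e^{16}\rho\}$. Set $Q=\chi G$. A change of variables gives
$$F(\mu)=\int K(y)\,G(y)\,\chi(E_{-\mu}y)\,dy\le1 .$$
If $0\le\mu\le16$, then $\chi(E_{-\mu}y)=1$ for $|y|\le\rho$, so $F(\mu)\ge\frac12$. ∎

Fix this $Q$. Choose $L\ge2$ so that $r,|z|\ge2/L$ and $|x|\le L/2$ on $\operatorname{supp}Q$, and put
$$\lambda=\frac1{8L^2}\le\frac1{32}.$$
The only remaining parameter is a small $\varepsilon\in(0,\frac12]$. Put $A=e^\varepsilon<2$.

In Sections 4 and 5, constants $C$ depend only on $Q$, and constants $C_m$ only on $Q$ and $m$. All smallness conditions on $\varepsilon$ depend only on $Q$.

## 4. The motion of the rings

Define
$$q_k(x,0)=\varepsilon A^k\lambda^{-k}\,Q(x/\lambda^k),\qquad k\ge0 .$$
Fix $n$. Let $u$ be the smooth solution given by (A) for the datum $\sum_{k=0}^nq_k(\cdot,0)$, and let $X_t$ be its flow. Ring indices below lie in $\{0,\dots,n\}$.

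Put $q_k(t)=q_k(0)\circ X_t^{-1}$. The flow respects the symmetries and preserves the axis and each half-space $\{\pm z>0\}$. Hence $q_k(t)$ is admissible, is supported away from the axis and the plane $z=0$, and satisfies $zq_k\ge0$.

Let $\omega_k$, $u_k$ and $\sigma_k\ge0$ be generated by $q_k$ through (1) and (2), so that $u=\sum_ku_k$. Define
$$\mu_k(t)=\sum_{j<k}\int_0^t\sigma_j\,ds,\qquad a_k=\varepsilon A^ke^{-\mu_k},\qquad R_k=\lambda^ke^{-\mu_k},\qquad Z_k=\lambda^ke^{2\mu_k}.$$
Here $\mu_k$ is the accumulated strain of the larger rings. The other three quantities are the expected amplitude, radius and height of ring $k$. Since $0=\mu_0\le\mu_1\le\cdots$, we have
$$R_k\le\lambda^k\le Z_k,\qquad R_{k+1}\le\lambda R_k. \tag{6}$$
Finally, define the shells
$$\Omega_k(t)=\{Z_k/(2L)<|x|<2LZ_k\}.$$

**Lemma 2.** *If $\varepsilon$ is small enough, the following hold for all $n$, all $k\le n$ and all $t\in[0,1]$.*

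*(i) We have $C^{-1}a_k\le\|\omega_k\|_\infty\le Ca_k$. On $\operatorname{supp}q_k(t)$,*
$$R_k/L\le r\le LR_k,\qquad Z_k/L\le|z|\le|x|\le LZ_k .$$

*(ii) The amplitudes satisfy*
$$\varepsilon A^ke^{-2A^kt}\le a_k(t)\le\varepsilon A^k\min\Big\{1,\Big(\frac{16}{A^kt}\Big)^2\Big\},\qquad \int_0^ta_k\,ds\le32\varepsilon .$$

*(iii) We have $\mu_k\le k$, and $Z_k\le2\lambda Z_{k-1}$ for $k\ge1$. The shells $\Omega_k$ are pairwise disjoint, and*
$$|\nabla^mu_k(x)|\le\frac{C_m\,a_kZ_k^3}{(Z_k+|x|)^{m+2}}\qquad\text{for }x\notin\Omega_k,\ m\ge0. \tag{7}$$

*Proof.* Let $D(t)$ be the maximum of
$$\Big|\log\frac{r(t)}{r(0)}+\mu_k(t)\Big|+\Big|\log\frac{z(t)}{z(0)}-2\mu_k(t)\Big|$$
over all $k\le n$ and all trajectories starting in $\operatorname{supp}q_k(0)$. The function $D$ is continuous and $D(0)=0$. Let $\tau\in(0,1]$ be maximal such that $D\le\frac1{12}$ on $[0,\tau]$. We prove (i)–(iii) on $[0,\tau]$ and then show that $\tau=1$.

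**Step 1: proof of (i).** Let $x\in\operatorname{supp}q_k(0)$. The values of $r$ at $X_tx$ and at $E_{\mu_k}x$ agree up to a factor $e^{1/12}<2$. The same holds for $z$, and hence for the distance to the origin. This gives the bounds on the support. The bounds on $\omega_k$ follow because $|\omega_k|=r|q_k|$ and $q_k$ is transported.

**Step 2: proof of (ii).** By Step 1, $K(X_tx)$ and $K(E_{\mu_k}x)$ agree up to a factor $e^{8/12}<2$. By incompressibility,
$$\sigma_k=\int K(X_tx)\,q_k(x,0)\,dx .$$
The integrand is nonnegative and $K$ is homogeneous of degree $-2$. Therefore
$$\tfrac12\varepsilon A^kF(\mu_k)\le\sigma_k\le2\varepsilon A^kF(\mu_k). \tag{8}$$
The factors $\frac12$ and $2$ do not depend on $Q$, which is why the number $16$ could be fixed in advance.

Since $F\le1$ and $\varepsilon\le A-1$,
$$\mu_k(t)\le2\varepsilon t\sum_{j<k}A^j\le2A^kt. \tag{9}$$
This is the lower bound on $a_k$.

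For the upper bound, fix $t\in(0,\tau]$ and let $\ell$ be the least integer with $A^\ell t\ge8$. Then $\ell\ge1$ and $A^\ell\le16/t$. If $j\ge\ell$, the interval $[0,8A^{-j}]$ lies in $[0,t]$. On this interval $\mu_j\le16$ by (9), so $\sigma_j\ge\varepsilon A^j/4$ by (8) and Lemma 1. Thus
$$\int_0^t\sigma_j\,ds\ge2\varepsilon\qquad\text{for every }j\ge\ell .$$
Counting the rings with $\ell\le j<k$ gives $\mu_k(t)\ge2\varepsilon(k-\ell)$, an inequality that is trivial when $k\le\ell$. Hence
$$e^{-\mu_k(t)}\le A^{2(\ell-k)}\le\Big(\frac{16}{A^kt}\Big)^2 .$$
Together with $\mu_k\ge0$, this is the upper bound on $a_k$. The integral of that bound over $(0,\infty)$ equals $32\varepsilon$.

**Step 3: proof of (iii).** By (2) and (i),
$$\sigma_k\le\int|\omega_k|\,|x|^{-3}dx\le Ca_k.$$
So (ii) gives $\mu_{k+1}-\mu_k\le C\varepsilon\le\frac14$ for small $\varepsilon$. It follows that $\mu_k\le k$ and
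$$Z_{k+1}\le2\lambda Z_k=Z_k/(4L^2).$$
The last inequality makes the shells disjoint.

If $x\notin\Omega_k$ and $y\in\operatorname{supp}q_k$, then by (i)
$$|x-y|\ge\tfrac12\max(|x|,|y|)\ge(Z_k+|x|)/C.$$
Also $\|\omega_k\|_{L^1}\le Ca_kZ_k^3$. Differentiating (1) under the integral gives (7).

**Step 4: $\tau=1$.** Fix $t\le\tau$ and a point of $\operatorname{supp}q_k(t)$. We estimate the velocity of each ring at this point.

Let $j\ge k$. By (i) and (6), both $r$ and $|z|$ are at least $R_k/L$. So (3) gives
$$\Big|\frac{u_j^r}r\Big|+\Big|\frac{u_j^z}z\Big|\le Ca_j\frac{R_j}{R_k}\le C\,2^{k-j}a_j. \tag{10}$$

Let $j<k$. The ball $B=\{|x|\le LZ_k\}$ contains our point and misses $\Omega_j$. Put $v(x)=u_j(x)-\nabla u_j(0)x$. By (7) with $m=2$, we have $|\nabla v|\le Ca_jZ_k/Z_j$ on $B$. The horizontal part of $v$ vanishes on the axis, and $v^z$ vanishes on the plane $z=0$. Integrate $\nabla v$ along the perpendicular segments from our point to the axis and to that plane, both of which lie in $B$. Using (2), we obtain
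$$\Big|\frac{u_j^r}r+\sigma_j\Big|+\Big|\frac{u_j^z}z-2\sigma_j\Big|\le Ca_j\frac{Z_k}{Z_j}\le C\,2^{j-k}a_j. \tag{11}$$

Along a trajectory in ring $k$,
$$\frac d{dt}(\log r+\mu_k)=\frac{u^r}r+\sum_{j<k}\sigma_j,\qquad \frac d{dt}(\log|z|-2\mu_k)=\frac{u^z}z-2\sum_{j<k}\sigma_j .$$
Sum (10) and (11) over $j$ and integrate in time. By (ii),
$$D(t)\le C\max_k\sum_j2^{-|j-k|}\int_0^ta_j\,ds\le C\varepsilon\qquad(0\le t\le\tau).$$
For small $\varepsilon$ this is at most $\frac1{24}$. By continuity, $\tau=1$. ∎

## 5. Derivatives of a single ring

The motion is now under control, and crude derivative bounds suffice.

**Lemma 3.** *If $\varepsilon$ is small enough, then for all $n\ge k$ and $t\in[0,1]$,*
$$\|\omega_k(t)\|_{C^1}\le C\lambda^{-2k}. \tag{12}$$
*Moreover, for fixed $k$ and $m$, the functions $q_k$ and $\partial_tq_k$ are bounded in $C^m(\mathbb R^3)$, uniformly in $n\ge k$ and $t\in[0,1]$.*

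*Proof.* Let
$$N=\int_0^1\|\nabla u(t)\|_{L^\infty(\Omega_k(t))}\,dt,$$
which is finite because $u$ is smooth. Note that $a_k/R_k=\varepsilon A^k\lambda^{-k}$ does not depend on time. The transport equation for $q_k$, its gradient, and Gronwall's inequality along trajectories give
$$\|q_k\|_\infty\le C\frac{a_k}{R_k},\qquad \|\nabla q_k\|_\infty\le Ce^N\lambda^{-k}\frac{a_k}{R_k}.$$
Since $r\le L\lambda^k$ on $\operatorname{supp}q_k$, it follows that $\|\nabla\omega_k\|_\infty\le Ce^Na_k/R_k$.

Apply (4) with $\rho=LZ_k$ and $\delta=e^{-N}R_k$. Here $\log(\rho/\delta)=\log L+3\mu_k+N$ and $\mu_k\le k$, so
$$\|\nabla u_k\|_\infty\le C(1+k+N)\,a_k .$$
On $\Omega_k$, estimate (7) gives $|\nabla u_j|\le Ca_j$ for $j<k$, and $|\nabla u_j|\le C2^{k-j}a_j$ for $j>k$. Summing over $j$ and integrating with Lemma 2(ii), we get
$$N\le C\varepsilon(1+k+N).$$
For small $\varepsilon$ this yields $N\le1+k$. Since $eA\le1/\lambda$, (12) follows. We also see that $q_k$ is bounded in $C^1$, uniformly in $n$ and $t$.

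For higher derivatives, fix $k$. Below, "bounded" means uniformly in $n$ and $t$. Choose $\zeta\in C_c^\infty(\{1/(2L)<|x|<2L\})$ equal to $1$ on $\{1/L\le|x|\le L\}$. Then
$$\partial_tq_k+b\cdot\nabla q_k=0,\qquad b=\zeta(x/Z_k)\,u_k+\zeta(x/Z_k)\sum_{j\ne k}u_j .$$
We have $\lambda^k\le Z_k\le1$ and $\sum_ja_jZ_j^3\le\sum_j(16\lambda^3)^j\le 2$. So by (7) the second term of $b$ is bounded in every $C^m$.

If $q_k$ is bounded in $C^{m,1/2}$, then $b$ is bounded in $C^{m+1,1/2}$ by (5). By (C), $q_k$ is then bounded in $C^{m+1,1/2}$. Induction from $m=0$ bounds $q_k$ and $b$ in every $C^m$, and the equation then bounds $\partial_tq_k$. ∎

## 6. Proof of the Theorem

Fix $\varepsilon$ so that Lemmas 2 and 3 hold. Then fix $\alpha\in(0,1)$ so small that
$$\theta:=A^{\alpha-1}\lambda^{-2\alpha}<1 .$$
Constants may now depend on $\varepsilon$ and $\alpha$. We show the dependence on $n$ by a superscript.

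**Summable bounds.** By Lemma 2, $\omega_k^n$ is supported in $\{|x|\le L(2\lambda)^k\}$ and $\|\omega_k^n(t)\|_\infty\le Ct^{-2}A^{-k}$. By (5), interpolation and (12),
$$\|u_k^n(t)\|_{C^{1,\alpha}}\le C\|\omega_k^n\|_\infty^{1-\alpha}\|\omega_k^n\|_{C^1}^{\alpha}\le Ct^{-2}\theta^k\qquad(0<t\le1). \tag{13}$$
Using (3) inside $\Omega_k$ and (7) outside it, we also have
$$\|u_k^n(t)\|_{L^2\cap L^\infty}\le Ca_kZ_k\le C(4\lambda)^k\qquad(0\le t\le1). \tag{14}$$
Finally, let $\rho>0$. For all $k$ with $2L(2\lambda)^k\le\rho$, estimate (7) gives
$$\|u_k^n(t)\|_{C^m(\{|x|\ge\rho\})}\le C_{m,\rho}(16\lambda^3)^k\qquad(0\le t\le1). \tag{15}$$

**The limit.** By Lemma 3, the Arzelà–Ascoli theorem and a diagonal argument, there is a subsequence of $n$ along which $q_k^n$ converges in $C([0,1];C^m)$ for all $k$ and $m$. By (5), each $u_k^n$ then converges in $C([0,1];C^m\cap L^2)$ to a field $U_k$.

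The bounds (13)–(15) are summable in $k$ and uniform in $n$. Hence $u^n$ converges to $U=\sum_{k\ge0}U_k$ in each of the spaces
$$C([0,1];L^2\cap L^\infty),\qquad C([\delta,1];C^{1,\alpha}),\qquad C([0,1];C^m(\{|x|\ge\rho\})),$$
for all $\delta\in(0,1)$, $\rho>0$ and $m\ge0$.

The first convergence shows that $U$ is a weak Euler solution on $[0,1]$ with constant energy. By the first two and (B), the right side of
$$\partial_tu^n=-\mathbb P(u^n\cdot\nabla u^n)$$
converges in $C([\delta,1];C^\alpha\cap L^2)$. So $U$ is a classical solution for $t>0$. The third convergence gives smoothness away from the origin. The symmetries and the bound on the support of the vorticity pass to the limit.

**The rate.** The rings have disjoint supports, so Lemma 2(i) shows that $\|\operatorname{curl}u^n(t)\|_\infty$ is comparable to $\max_{k\le n}a_k(t)$.

Fix $t\in(0,1]$. Since $\min\{1,s^2\}\le s$ for $s\ge0$, Lemma 2(ii) gives $a_k(t)\le16\varepsilon/t$ for every $k$. For the index $k\ge0$ with $1\le A^kt<A$, it gives $a_k(t)\ge e^{-4}\varepsilon/t$ as soon as $n\ge k$. Since $\operatorname{curl}u^n(t)\to\operatorname{curl}U(t)$ uniformly,
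$$\frac1{Ct}\le\|\operatorname{curl}U(t)\|_\infty\le\frac Ct\qquad(0<t\le1).$$
At $t=0$, the maximum of $|\operatorname{curl}U|$ on ring $k$ is $\varepsilon A^k\|rQ\|_\infty$. This tends to infinity while the rings shrink to the origin.

The Euler equations are reversible in time, so $u(x,t)=-U(x,-t)$ is a solution on $[-1,0]$. It has all the stated properties. ∎
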